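# A short proof of the large deviation principle for the largest eigenvalue of random matrices with a variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducatez, Guionnet and Husson proved a large deviation principle for the largest eigenvalue of a sharp sub-Gaussian matrix with a piecewise continuous variance profile. We give a short, self-contained proof of their full theorem. The upper bound follows from Jensen's inequality for two explicit Gaussian measures. The lower bound follows from the Gaussian formula for a determinant and the intermediate value theorem. No result on the spectrum of random matrices is assumed.

## 1. Introduction

### The theorem

Let $H=X/\sqrt N$ be a real symmetric $N\times N$ matrix with largest eigenvalue $\lambda_1$. The entries $(X_{ij})_{i\le j}$ are independent and centered, with $\operatorname{Var}X_{ij}=(1+\mathbf 1_{i=j})\Sigma_{ij}$. Their laws may depend on $i,j,N$. The hypotheses are those of [DGH].

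* **Sharp sub-Gaussian entries.** For all real $\tau$, $\ \mathbb E e^{\tau X_{ij}}\le \exp(\tfrac12\tau^2\operatorname{Var}X_{ij})$.
* **Piecewise continuous profile.** There are a partition of $[0,1]$ into intervals $P_1,\dots,P_p$ of positive length, and a symmetric function $\sigma\ge0$ on $[0,1]^2$ that is uniformly continuous on each $P_k\times P_l$. For some points $t_i=t_i^N\in[0,1]$,
$$\frac1N\sum_i\delta_{t_i}\to dt\ \text{ weakly},\qquad \max_{i,j}|\Sigma_{ij}-\sigma(t_i,t_j)|\to0 .$$

Fix $A\ge1$ bounding $\sigma$ and all the $\Sigma_{ij}$. An integral with no measure indicated is over $[0,1]$ with respect to $dt$. Put $Sg(t)=\int\sigma(t,s)g(s)\,ds$ and $\langle g,Sg\rangle=\int g\,Sg$.

By [AEK, Theorem 2.1], there is a unique measurable family of probability measures $(\mu_t)_{t\in[0,1]}$ whose Stieltjes transforms $m_z(t)=\int(z-\lambda)^{-1}\mu_t(d\lambda)$ solve the Dyson equation
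$$1/m_z=z-Sm_z\qquad(\operatorname{Im}z>0).\tag{1}$$
These measures are symmetric and supported in $[-2\sqrt A,2\sqrt A]$. Let $\mu=\int\mu_t\,dt$ and $r=\max\operatorname{supp}\mu$.

Write $\ell(\rho)=\rho-\log(1+\rho)$. For $x>r$ and integrable $w\ge0$, define
$$F_x(w)=\frac12\int\ell\Big(\frac w{m_x}\Big)-\frac14\langle w,Sw\rangle,\qquad I(x)=\inf_\psi\,\sup_{\theta\ge0}F_x(\theta\psi),$$
where $\psi$ ranges over probability densities on $[0,1]$. Set $I(r)=0$, and $I=+\infty$ on $(-\infty,r)$. The function $\widehat{\mathcal F}(\hat\theta,x,\psi,\sigma)$ of [DGH] equals $F_x(2\hat\theta\psi)$, so $I$ is their rate function $I_\sigma$.

**Theorem** (Ducatez–Guionnet–Husson). *The law of $\lambda_1$ satisfies a large deviation principle with speed $N$ and good rate function $I$. On $[r,\infty)$, the function $I$ is nondecreasing. Unless $\sigma\equiv0$, it is finite and strictly increasing there.*

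### Previous work

The GOE case is due to Ben Arous, Dembo and Guionnet [BDG]. Guionnet and Husson [GH] treated sharp sub-Gaussian Wigner matrices by tilting with spherical integrals. Husson [Hu] extended this to a restricted class of profiles. The general theorem was proved in [DGH] with the restricted spherical integrals of Cook, Ducatez and Guionnet [CDG]. That is the only proof at this generality that I know. The later papers [GHR1, GHR2], on related Gaussian models, also use spherical integrals.

### What is new

The contribution is the proof. The table lists the main ingredients of [DGH] and their replacements.

| In [DGH] | Here |
|---|---|
| Asymptotics of spherical integrals | The exact Gaussian integral for $\det(y-H)^{-1/2}$ |
| Localization of the Gibbs measure on the sphere, with a separate argument when there is no spectral gap | One application of Jensen's inequality |
| A local law, Talagrand's inequality and truncation | A recursion on deleted rows |
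| A theorem on the absence of outliers | A consequence of the upper bound |
| Computation of the outlier of the tilted matrix | A variance bound and continuity |
| Approximation by block models and convergence of their rate functions | Direct treatment of the general profile |

Besides the solvability of (1), which is needed to state the theorem, we quote only the Efron–Stein inequality and the standard local criterion for a large deviation principle.

Several ideas are borrowed. Mixing rank-one tilts comes from [GH], and adapting the mixture to the top eigenvector comes from [CDG, DGH]. Replacing an outlier computation by continuity is an idea of [CDG]. The path in Section 5 is an unnormalized version of the one in [DGH]. That paper also contains a version of the computation in Lemma 2(a), and uses a Gaussian vector with resolvent covariance. Our use of Jensen's inequality is in the style of PAC-Bayesian bounds, as in [Ol].

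### Conventions

A function on $[0,1]$ is *piecewise continuous* if it is uniformly continuous on each $P_k$. We write $\mu(f)=\int f\,d\mu$, and $D(\cdot\|\cdot)$ for relative entropy. Constants $c,C>0$ do not depend on $N$. We use two elementary facts.

**(R) Riemann sums.** Suppose positive measures $\nu_N$ converge weakly to $dt$. Then $\nu_N(g)\to\int g$ for every bounded Borel function $g$ that is continuous almost everywhere. The convergence is uniform on families of such functions that are totally bounded in the supremum norm. The same holds for $\nu_N\otimes\nu_N$.

**(D) Density.** For any $K$ and $n_0\ge1$, the functions $f_n(\lambda)=(\mathrm in-\lambda)^{-1}$, $n\ge n_0$, span a dense subspace of $C[-K,K]$. Indeed, expanding in powers of $1/n$ shows inductively that their closed span contains every monomial.

## 2. The rate function

**Lemma 1.** *For continuous $f$, the function $t\mapsto\mu_t(f)$ is piecewise continuous. Every $\mu_t$ is supported in $[-r,r]$.*

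*Proof.* Since $|m_z|\le1/\operatorname{Im}z$, the function $Sm_z$ is piecewise continuous. By (1), so is $m_z$. Now (D) gives the first claim. For $f(\lambda)=(|\lambda|-r)_+$, the function $\mu_t(f)$ is nonnegative, piecewise continuous and of integral zero. It therefore vanishes everywhere. ∎

Thus, for $x>r$, the function $m_x$ is piecewise continuous, depends smoothly on $x$, solves (1), and lies between $1/(x+r)$ and $1/(x-r)$. Define
$$\Phi_x(g)=\frac12\int(xg-1-\log g)-\frac14\langle g,Sg\rangle,\qquad U(x)=\int\log(x-\lambda)\,\mu(d\lambda).$$

**Lemma 2.** *Let $x>r$.*

*(a) For integrable $w\ge0$, $\ F_x(w)=\Phi_x(m_x+w)-\frac12U(x)$.*

*(b) $I(x)>0$, and $I(y)\ge\big(\frac{y+r}{x+r}\big)^2I(x)$ for $y>x$.*

*(c) Let $0<M<I(x)$ and $\Theta=8(M+1)/(x-r)$. For every density $\psi$ there is $\theta\in[0,\Theta]$ with $F_x(\theta\psi)=M$.*

*Proof.* Write $m=m_x$.

(a) Expanding and using (1) gives $\Phi_x(m+w)-\Phi_x(m)=F_x(w)$. Equation (1) also says that $m_x$ is a critical point of $\Phi_x$. Hence
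$$\frac d{dx}\Phi_x(m_x)=\frac12\int m_x=\frac12U'(x).$$
Both $\Phi_x(m_x)$ and $\frac12U(x)$ are $\frac12\log x+o(1)$ as $x\to\infty$, so they are equal.

(b) The function $h=-\partial_xm_x$ is bounded above and below by positive constants. Differentiating (1) gives $Sh=h/m^2-1$. Let $w\ge0$ have integral $\theta_0=1/(2A\|h/m\|_\infty)$, and put $\kappa=h(1+w/m)$. Then
$$S\kappa\le \frac h{m^2}-\frac12,\qquad \int\kappa\le1+\int h .$$
Integrating the inequality $2w(s)w(t)\le w(s)^2\frac{\kappa(t)}{\kappa(s)}+w(t)^2\frac{\kappa(s)}{\kappa(t)}$ against $\sigma$ gives
$$\langle w,Sw\rangle\le\int\frac{w^2\,S\kappa}{\kappa}\le\int\frac{w^2}{m(m+w)}-\frac12\int\frac{w^2}\kappa .$$
Since $\ell(\rho)\ge\rho^2/(2(1+\rho))$, this and Cauchy–Schwarz yield
$$F_x(w)\ge\frac18\int\frac{w^2}\kappa\ge\frac{\theta_0^2}{8(1+\int h)}.$$
So $I(x)>0$.

Next let $q=(x+r)/(y+r)<1$. By Lemma 1, $m_y\le qm_x$. The function $\ell$ is increasing and convex on $[0,\infty)$, with $\ell(0)=0$. Hence $F_y(w/q)\ge q^{-2}F_x(w)$ for all $w\ge0$, which gives the second claim.

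(c) Let $\theta$ be the first value at which $F_x(\theta\psi)=M$. Put $w=\theta\psi$ and $\rho=w/m$. The derivative in $\theta$ is nonnegative there, which means that $\langle w,Sw\rangle\le\int\rho^2/(1+\rho)\le\int\rho$. Therefore
$$M\ge\int\Big(\frac\rho4-\frac12\log(1+\rho)\Big)\ge\frac18\int\rho-1\ge\frac{(x-r)\theta}8-1.\qquad∎$$

## 3. The bulk of the spectrum

For continuous $f$, put
$$\Delta(f)=\frac1N\sum_i|f(H)_{ii}-\mu_{t_i}(f)|.$$

**Lemma 3.** *For every $L>0$ there are $K>r$ and events $\Omega_N\subset\{\|H\|\le K\}$ such that $\mathbb P(\Omega_N^c)\le e^{-LN}$ for large $N$, and $\sup_{\Omega_N}\Delta(f)\to0$ for every continuous $f$.*

*Proof.* **Step 1: the Schur complement.** Fix $z=\mathrm in$ with $n^2\ge2A$, and write $m_i=m_z(t_i)$. The family $\{\sigma(t,\cdot)\}_t$ is totally bounded. So (1) and (R) give, uniformly in $i$,
$$\frac1{m_i}=z-\frac1N\sum_j\Sigma_{ij}m_j+o(1).\tag{2}$$

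For $T\subset\{1,\dots,N\}$, let $H^T$ be $H$ with the rows and columns in $T$ set to zero. Put
$$G^T=(z-H^T)^{-1},\qquad \Delta_T=\frac1N\sum_{j=1}^N|G^T_{jj}-m_j|.$$
Let $i\notin T$ and $T'=T\cup\{i\}$. The matrix $G^T-G^{T'}$ has rank at most $2$ and norm at most $2$. Its trace norm is thus at most $4$, so
$$|\Delta_T-\Delta_{T'}|\le4/N.\tag{3}$$
The Schur complement formula reads
$$\frac1{G^T_{ii}}=z-\frac1N\sum_{j\notin T'}\Sigma_{ij}G^{T'}_{jj}-\zeta_i^T,\tag{4}$$
where
$$\zeta^T_i=H_{ii}+\sum_{j,k\notin T'}\big(H_{ij}H_{ik}-\mathbb E[H_{ij}H_{ik}]\big)G^{T'}_{jk}.$$
Row $i$ is independent of $H^{T'}$, and the $X_{ij}$ have uniformly bounded fourth moments. Expanding the square gives
$$\mathbb E\big[|\zeta_i^T|^2\,\big|\,H^{T'}\big]\le \frac CN+\frac C{N^2}\sum_{j,k}|G^{T'}_{jk}|^2\le\frac {C'}N.\tag{5}$$

Subtract (2) from (4), and use (3) and $|G^T_{ii}m_i|\le1/(2A)$. For $i\notin T$ we obtain
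$$|G^T_{ii}-m_i|\le\tfrac12\big(\Delta_T+|\zeta^T_i|+|T|/N\big)+o(1).$$
For $i\in T$ the left side is at most $2$. Averaging over $i$ gives
$$\Delta_T\le\frac1N\sum_{i\notin T}|\zeta^T_i|+\frac{5|T|}N+o(1),\tag{6}$$
where the $o(1)$ is deterministic and uniform in $T$.

**Step 2: each deleted row gains a factor $N^{-1/2}$.** Fix $\varepsilon\in(0,1)$ and let
$$B_T=\{\Delta_T>\varepsilon-4|T|/N\}.$$
By (3), $B_T\subset B_{T\cup\{i\}}$, and the latter event depends only on $H^{T\cup\{i\}}$. Suppose $|T|\le\varepsilon N/20$ and $N$ is large. Then (6) forces $\frac1N\sum_{i\notin T}|\zeta_i^T|\ge\varepsilon/2$ on $B_T$. By (5),
$$\mathbb P(B_T)\le\frac2{\varepsilon N}\sum_{i\notin T}\mathbb E\big[|\zeta^T_i|\mathbf 1_{B_{T\cup\{i\}}}\big]\le\frac C{\varepsilon\sqrt N}\max_{i\notin T}\mathbb P(B_{T\cup\{i\}}).$$
Iterating from $T=\emptyset$, we get
$$\mathbb P(\Delta(f_n)>\varepsilon)\le\Big(\frac C{\varepsilon\sqrt N}\Big)^{\lfloor\varepsilon N/20\rfloor}.\tag{7}$$
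This decays faster than any exponential in $N$.

**Step 3: the events $\Omega_N$.** For a unit vector $v$, we have $\mathbb Ee^{\tau\langle v,Hv\rangle}\le e^{A\tau^2/N}$. Chernoff's bound and a $\frac14$-net of the sphere give
$$\mathbb P(\|H\|>K)\le2\cdot9^Ne^{-NK^2/(16A)}.$$
Choose $K>r$ so that this is at most $\frac12e^{-LN}$. Let $\Omega_N$ be the event that $\|H\|\le K$ and that $\Delta(f_n)\le1/k_N$ for all integers $n\in[\sqrt{2A},k_N]$. If $k_N\to\infty$ slowly enough, (7) gives $\mathbb P(\Omega_N^c)\le e^{-LN}$ for large $N$. On $\Omega_N$, $\Delta$ is a seminorm with $\Delta(f)\le2\sup_{[-K,K]}|f|$. So (D) finishes the proof. ∎

By Lemma 1 and (R), it follows that
$$\tfrac1N\operatorname{Tr}f(H)\to\mu(f),\tag{8}$$
uniformly on $\Omega_N$ and uniformly for $f$ in compact subsets of $C[-K,K]$.

For $x<r$, take $f(\lambda)=(\lambda-x)_+$. Then $\mu(f)>0$, so $\lambda_1>x$ on $\Omega_N$ for large $N$. Since $L$ is arbitrary,
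$$\lim_{N\to\infty}\tfrac1N\log\mathbb P(\lambda_1\le x)=-\infty\qquad(x<r).\tag{9}$$

## 4. The upper bound

For $u\in\mathbb R^N$, define
$$\Lambda(u)=\log\mathbb Ee^{\frac12\langle u,Hu\rangle},\qquad V(u)=\frac1{4N}\sum_{i,j}\Sigma_{ij}u_i^2u_j^2 .$$
The quantity $V(u)$ is half the variance of $\frac12\langle u,Hu\rangle$. Since the entries are centered and sharp sub-Gaussian,
$$0\le\Lambda(u)\le V(u).\tag{10}$$

**Proposition 4.** *For $x>r$,*
$$\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\tfrac1N\log\mathbb P(\lambda_1\ge x-\varepsilon)\le-I(x).$$

*Proof.* We construct finitely many positive random variables of mean at most $1$. When $\lambda_1\ge x-\varepsilon$ and the bulk is typical, one of them will be exponentially large.

Fix $0<M<I(x)$ and $\varepsilon\in(0,1)$. Take $\Theta$ from Lemma 2(c), and $\Omega_N$ from Lemma 3 with $L=M$. Below, $O(\varepsilon)$ denotes a quantity bounded by $C\varepsilon$ for large $N$, uniformly on $\Omega_N$, with $C$ independent of $\varepsilon$.

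**Step 1: the random variables.** Split $[0,1]$ into finitely many intervals $J$ of positive length, so that $m_x$ oscillates by at most $\varepsilon$ on each $J$, and $\sigma$ by at most $\varepsilon$ on each $J\times J'$. The simplex is compact, so there is a finite set $\Psi$ of densities, constant on each $J$, with the following property. For every $N$ and every unit vector $v\in\mathbb R^N$, some $\psi\in\Psi$ satisfies
$$\sum_J\Big|\sum_{i:\,t_i\in J}v_i^2-\int_J\psi\Big|\le\varepsilon.\tag{11}$$
For each $\psi\in\Psi$, choose $\theta\le\Theta$ with $F_x(\theta\psi)=M$, and put $g=m_x+\theta\psi$. Let $\gamma_g=\mathcal N(0,\operatorname{diag}(g(t_i)))$ and
$$Z_\psi=\int_{\mathbb R^N}e^{\frac12\langle u,Hu\rangle-V(u)}\,\gamma_g(du).$$
By (10), $\mathbb EZ_\psi\le1$.

**Step 2: Jensen's inequality.** Fix $H$ in $\Omega_N$ with $\lambda_1\ge x-\varepsilon$, and a unit eigenvector $v$ for $\lambda_1$. Take $\psi$ as in (11), with its $\theta$ and $g$. Define
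$$R=f(H),\quad\text{where } f(\lambda)=\frac1{x-\min(\lambda,r)},\qquad\text{and}\qquad \pi=\mathcal N\big(\sqrt{\theta N}\,v,\;R\big).$$
The matrix $R$ is positive definite, with norm at most $1/(x-r)$. By Jensen's inequality,
$$\log Z_\psi\ge\tfrac12\mathbb E_\pi\langle u,Hu\rangle-\mathbb E_\pi V(u)-D(\pi\|\gamma_g).\tag{12}$$

**Step 3: the three terms.** Let
$$d_i=\mathbb E_\pi u_i^2=R_{ii}+\theta Nv_i^2,\qquad \nu=\frac1N\sum_id_i\delta_{t_i}.$$
Since $\mu_t(f)=m_x(t)$, Lemma 3, (R) and (11) give $\sum_J|\nu(J)-\int_Jg|=O(\varepsilon)$. The functions $1/g$ and $\sigma$ are bounded independently of $\varepsilon$, and oscillate by $O(\varepsilon)$ on the cells. Hence
$$\int\frac{d\nu}g=1+O(\varepsilon),\qquad\iint\sigma\,d\nu\,d\nu=\langle g,Sg\rangle+O(\varepsilon).\tag{13}$$

For the first term of (12), (8) gives $\frac1N\operatorname{Tr}HR\to x\int m_x-1$. Thus
$$\frac1N\mathbb E_\pi\langle u,Hu\rangle=\frac1N\operatorname{Tr}HR+\theta\lambda_1\ge x\int g-1-O(\varepsilon).$$

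For the second term, $\operatorname{Cov}_\pi(u_i^2,u_j^2)=2R_{ij}^2+4\theta Nv_iv_jR_{ij}$. Since $\sum_{i,j}R_{ij}^2=O(N)$, the absolute values of these covariances sum to $O(N^{3/2})$. By (13),
$$\frac1N\mathbb E_\pi V=\frac1{4N^2}\sum_{i,j}\Sigma_{ij}d_id_j+o(1)=\frac14\langle g,Sg\rangle+O(\varepsilon).$$

For the third term, the formula for the relative entropy of two Gaussian measures, with (8) and (13), gives
$$\begin{aligned}\frac2ND(\pi\|\gamma_g)&=\int\frac{d\nu}g-1+\frac1N\sum_i\log g(t_i)-\frac1N\log\det R\\&=\int\log g+U(x)+O(\varepsilon).\end{aligned}$$

Substituting in (12) and using Lemma 2(a),
$$\tfrac1N\log Z_\psi\ge\Phi_x(g)-\tfrac12U(x)-C\varepsilon=M-C\varepsilon .$$
By Markov's inequality, for large $N$,
$$\mathbb P(\lambda_1\ge x-\varepsilon)\le e^{-MN}+|\Psi|\,e^{-N(M-C\varepsilon)}.$$
Let $N\to\infty$, then $\varepsilon\downarrow0$, then $M\uparrow I(x)$. ∎

Since $I>0$ on $(r,\infty)$, Proposition 4 and (9) show that
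$$\lambda_1\to r\quad\text{in probability}.\tag{14}$$

## 5. The lower bound

For $u\in\mathbb R^N$, define the tilted law
$$d\mathbb P^u=e^{\frac12\langle u,Hu\rangle-\Lambda(u)}\,d\mathbb P.$$
The entries remain independent under $\mathbb P^u$.

**Lemma 5.** *Fix $C_0$. For large $N$, uniformly over $u$ with $\max_i|u_i|\le C_0\log N$,*
$$\Lambda(u)=V(u)+o(N),\qquad\operatorname{Var}^uX_{ij}\le C,\qquad\operatorname{Var}^u\lambda_1\le\frac{C\log^2N}N.$$

*Proof.* Write $\frac12\langle u,Hu\rangle=\sum_{i\le j}\tau_{ij}X_{ij}$, where $|\tau_{ij}|\le CN^{-1/2}\log^2N\le1$. Under any exponential tilt with parameter in $[-1,1]$, the mean of $e^{|X_{ij}|}$ is at most $\mathbb Ee^{2|X_{ij}|}\le C$. This gives the second claim, and also $\mathbb E^u\max_{i,j}X_{ij}^2\le C\log^2N$. It further bounds the third derivative of $\log\mathbb Ee^{\tau X_{ij}}$ on $[-1,1]$. By Taylor's formula,
$$|\Lambda(u)-V(u)|\le C\sum_{i\le j}|\tau_{ij}|^3=o(N).$$

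The Efron–Stein inequality [BLM, Theorem 3.1] states that a square-integrable function $Y$ of independent variables satisfies $\operatorname{Var}Y\le\sum_k\mathbb E(Y-Y_k')_+^2$. Here $Y_k'$ is obtained by resampling the $k$th variable. We apply it in the standard way. If $v$ is a unit top eigenvector of $H$, replacing $X_{ij}$ by $X'_{ij}$ lowers $\lambda_1$ by at most $2|v_iv_j||X_{ij}-X'_{ij}|/\sqrt N$. Since $\sum_{i,j}v_i^2v_j^2=1$,
$$\operatorname{Var}^u\lambda_1\le\frac4N\,\mathbb E^u\max_{i,j}(X_{ij}-X'_{ij})^2\le\frac{C\log^2N}N.\qquad∎$$

**Proposition 6.** *If $r<a<b<x$, then*
$$\liminf_{N\to\infty}\tfrac1N\log\mathbb P(a<\lambda_1<b)\ge-I(x).$$

*Proof.* We may assume $I(x)<\infty$. Fix $M>I(x)$. We construct a path of tilts that moves $\lambda_1$ from $r$ to beyond $x$. While $\lambda_1$ crosses $(a,b)$, the averaged likelihood ratio will be at most $e^{NM+o(N)}$.

**Step 1: the path.** Choose a density $\psi$ with $\sup_\theta F_x(\theta\psi)<M$. Then $\langle\psi,S\psi\rangle>0$, since otherwise the supremum is infinite. So $w=\theta\psi$ satisfies, for large $\theta$,
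$$\max_{0\le s\le1}F_x(sw)<M,\qquad\langle m_x+w,S(m_x+w)\rangle>2x\int(m_x+w).\tag{15}$$
Since $\ell'$ and $\sigma$ are bounded, both inequalities survive a small $L^1$ perturbation of $w\ge0$. We may therefore fix a continuous $w\ge0$ satisfying (15). Set $g_0=0$ and
$$(y_s,g_s)=\begin{cases}(x/s^2,\ m_{x/s^2}),&0<s\le1,\\ (x,\ m_x+(s-1)w),&1\le s\le2.\end{cases}$$
By Lemma 2(a) and (15),
$$\Phi_{y_s}(g_s)-\tfrac12U(y_s)\le M\qquad(0<s\le2).\tag{16}$$
For $s\le1$, the left side is in fact zero.

For $s\le1$ we have $y_sg_s(t)=\int(1-s^2\lambda/x)^{-1}\mu_t(d\lambda)$. Hence the functions $y_sg_s$, $0<s\le2$, are bounded above and below by positive constants, and are Lipschitz in $s$ for the supremum norm. It follows that $\sqrt{g_s}=\min(s,1)\sqrt{y_sg_s/x}$ is Lipschitz in $s\in[0,2]$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$. For $\xi\in\mathbb R^N$, put
$$u_s=\big(\sqrt{g_s(t_i)}\,\xi_i\big)_{i\le N}.$$
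By the weak law of large numbers, there are sets $\Xi_N$ with $\gamma(\Xi_N)\to1$ on which $\frac1N\sum_i\xi_i^2\delta_{t_i}\to dt$ weakly, uniformly in $\xi$. We may also require $\max_i|\xi_i|\le\log N$ on $\Xi_N$.

All estimates below are uniform in $\xi\in\Xi_N$ and in $s$. By (R) and Lemma 5,
$$\frac{y_s|u_s|^2}N=\int y_sg_s+o(1),\qquad\frac{\Lambda(u_s)}N=\frac14\langle g_s,Sg_s\rangle+o(1).\tag{17}$$
Also, $|u_s|^2$, $|\partial_su_s|^2$ and $V(u_s)$ are at most $CN$. By Cauchy–Schwarz and (10),
$$\mathbb P^{u_s}(\Omega_N^c)\le\mathbb P(\Omega_N^c)^{1/2}e^{2V(u_s)}.$$
Choose $L$ in Lemma 3 so large that this tends to zero. Let $E=\Omega_N\cap\{a<\lambda_1<b\}$.

**Step 2: the path crosses $(a,b)$.** Fix $\xi\in\Xi_N$, and let $\bar\lambda(s)=\mathbb E^{u_s}\lambda_1$. By (14) and the variance bound of Lemma 5, $\bar\lambda(0)\to r$.

For the other endpoint, note that $\frac12\mathbb E^u\langle u,Hu\rangle-\Lambda(u)=D(\mathbb P^u\|\mathbb P)\ge0$. So, by (17) and (15), for large $N$,
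$$\bar\lambda(2)\ge\frac{2\Lambda(u_2)}{|u_2|^2}=\frac{\langle g_2,Sg_2\rangle}{2\int g_2}+o(1)>x .$$

The function $\bar\lambda$ is continuous, and for $s\ne1$,
$$\bar\lambda'(s)=\operatorname{Cov}^{u_s}\big(\lambda_1,\langle\partial_su_s,Hu_s\rangle\big).$$
By independence of the entries, the second variable has variance at most $C|\partial_su_s|^2|u_s|^2/N=O(N)$. Lemma 5 then gives $|\bar\lambda'(s)|\le C\log N$.

By the intermediate value theorem, $\bar\lambda(s)$ therefore stays in the middle third of $(a,b)$ on an interval of values of $s$ of length at least $c/\log N$. On that interval, Chebyshev's inequality and the choice of $L$ give $\mathbb P^{u_s}(E)\ge\frac12$ for large $N$. Integrating over $\xi$,
$$\int_0^2ds\int_{\Xi_N}\mathbb P^{u_s}(E)\,\gamma(d\xi)\ge\frac {c}{4\log N}.\tag{18}$$

**Step 3: the likelihood ratio.** Fix $s\in(0,2]$ and drop it from the notation. The change of variables $\xi\mapsto u$ gives
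$$\frac{d\mathbb P^u}{d\mathbb P}(H)\,\gamma(d\xi)=e^{W}\,e^{-\frac12\langle u,(y-H)u\rangle}\frac{du}{(2\pi)^{N/2}},$$
where
$$W=\frac12\Big(y|u|^2-|\xi|^2-\sum_i\log g(t_i)\Big)-\Lambda(u).$$
By (17), and (R) applied to $\log(yg)$, we have $W=N\Phi_y(g)+o(N)$ on $\Xi_N$.

For $H$ in $E$, the matrix $y-H$ is positive definite, because $y\ge x>b$. The functions $\lambda\mapsto\log(1-\min(\lambda,b)/y)$, $y\in[x,\infty]$, form a compact subset of $C[-K,K]$. So (8) gives $\log\det(y-H)=NU(y)+o(N)$, uniformly in $y\ge x$.

Bound $e^W$, extend the Gaussian integral to all of $\mathbb R^N$, and apply (16). On $E$, this gives
$$\int_{\Xi_N}\frac{d\mathbb P^u}{d\mathbb P}(H)\,\gamma(d\xi)\le e^{N\Phi_y(g)+o(N)}\det(y-H)^{-1/2}\le e^{NM+o(N)}.$$
By Fubini's theorem, the left side of (18) is at most $2e^{NM+o(N)}\,\mathbb P(E)$. Hence $\mathbb P(E)\ge e^{-NM-o(N)}$. Let $M\downarrow I(x)$. ∎

## 6. Proof of the theorem

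For every real $x$, we have shown that
$$\lim_{\delta\downarrow0}\liminf_{N\to\infty}\frac1N\log\mathbb P(|\lambda_1-x|<\delta)=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\mathbb P(|\lambda_1-x|<\delta)=-I(x).$$
This follows from (9) when $x<r$, from (14) when $x=r$, and from Propositions 4 and 6 when $x>r$.

These local limits imply that $I$ is lower semicontinuous and that the weak large deviation principle holds [DZ, Theorem 4.1.11]. Lemma 3 gives exponential tightness. A weak principle with exponential tightness is a full principle with a good rate function [DZ, Lemma 1.2.18].

By Lemma 2(b), $I$ is nondecreasing on $[r,\infty)$. If $\sigma\not\equiv0$, then $\langle1,S1\rangle>0$, and the choice $\psi=1$ shows that $I$ is finite there. Lemma 2(b) then shows that $I$ is strictly increasing. ∎

**Remark.** As in [DGH], the functional was defined for absolutely continuous $\psi$. Allowing all probability measures, with the density of the absolutely continuous part inside the logarithm, gives the same $I$. Indeed, in the setting of Section 4, let $\bar\psi$ be the step density with the same cell masses as $\psi$. Jensen's inequality on each cell gives $F_x(\theta\psi)\ge F_x(\theta\bar\psi)-C\varepsilon$ for $\theta\le\Theta$. By Lemma 2(c), $\sup_\theta F_x(\theta\psi)\ge M-C\varepsilon$. Now let $\varepsilon\downarrow0$ and $M\uparrow I(x)$.
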